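\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Haar}{\boldsymbol{\pi}}
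\newcommand{\ex}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Optimal tomography of pure fermionic Gaussian states]{Optimal tomography
of pure fermionic Gaussian states from random single-copy measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the estimation of a Slater determinant with $k$ particles in $N$ modes,
or of a pure fermionic Gaussian state on $N$ modes, from copies that are measured
one at a time. Each copy undergoes a random Gaussian rotation, after which its
occupation numbers are read. We construct an estimator, computable in polynomial
time, which reaches trace distance $\eps$ from $O(k(N-k)/\eps^{2})$ copies in the
first case and from $O(N^{2}/\eps^{2})$ copies in the second. These orders cannot
be improved, even by joint measurements of all the copies. The best previous
bounds for polynomial-time single-copy procedures were $Nk^{2}/\eps^{2}$ and
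$N^{3}/\eps^{2}$, up to logarithms. Our measurements are not adaptive and our
bounds contain no logarithmic factor. The proof starts from the factorisation of
the overlap with a Haar-distributed state into independent Beta variables, which
yields an exact formula for the expectation of a truncated log-likelihood. We
also show that the Hellinger distance between the distributions of the outcomes
is equivalent to the trace distance between the states, with constants that do
not depend on the dimension. As a consequence, a $T$-Bayes estimator attains the
same rate and tolerates both misspecification and outliers.
\end{abstract}
\maketitle

\section{Introduction}

A system of fermions with $N\ge2$ modes is prepared $n$ times in an unknown pure
state $\theta$, which is assumed to be free (or Gaussian). We want to know how
large $n$ must be for $\theta$ to be recovered within a prescribed trace distance,
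when the copies are handled one at a time, only free operations are available and
the data have to be processed in polynomial time.

\subsection{Slater determinants and Gaussian states}
Let $c_{1},\ldots,c_{N}$ be the annihilation operators on the Fock space
$\bigoplus_{r}\bigwedge^{r}\C^{N}$ and $(e_{X})$, for $X\subset\{1,\ldots,N\}$, the
occupation basis. We treat two models together. Each consists of a subspace $\H$
of the Fock space, a compact group $\Gamma$ acting irreducibly on $\H$ and an orbit
$\Theta$ of unit vectors, considered up to a phase.
\begin{itemize}
\item[(S)] Given $1\le k\le N/2$, we take $\H=\bigwedge^{k}\C^{N}$ and $\Gamma=U(N)$.
The set $\Theta$ consists of the \emph{Slater determinants}
$u_{1}\wedge\cdots\wedge u_{k}$, where $u_{1},\ldots,u_{k}$ are orthonormal. We set
$D=k(N-k)$.
\item[(G)] The space $\H$ is the even or the odd part of the Fock space and
$\Gamma=\mathrm{Spin}(2N)$ is the group generated by the quadratic Hamiltonians. The
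set $\Theta$ is the orbit of any $e_{X}\in\H$, and its elements are the \emph{pure
Gaussian states} of the given parity. We set $k=N-1$ and $D=N(N-1)/2$.
\end{itemize}
In both models $D$ is the complex dimension of $\Theta$, and $N\le kN\le 2D$. Slater
determinants with $k>N/2$ reduce to (S) by exchanging particles and holes. Our
loss is the trace distance
\[
\sd(\theta,\theta')=\sqrt{1-|\ex{\theta,\theta'}|^{2}}.
\]

All the copies are measured in the same way. We draw $g$ from the Haar measure of
$\Gamma$, apply it to the copy, read the set $X$ of occupied modes and record
$W=g^{-1}e_{X}\in\Theta$. A single outcome reveals the number of particles or its
parity, so we may regard $\H$ as known. In model (S), conditionally on $g$, the set
$X$ is a determinantal projection process. If $\Haar$ denotes the
$\Gamma$-invariant probability on $\Theta$, the observations $W_{1},\ldots,W_{n}$ are
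i.i.d.\ with distribution
\begin{equation}\label{def-Q}
dQ_{\theta}(W)=(\dim\H)\,|\ex{W,\theta}|^{2}\,d\Haar(W).
\end{equation}

\subsection{Our approach and results}
Our main result, Theorem~\ref{thm-main}, provides a polynomial-time estimator
$\widehat\theta$ such that
\begin{equation}\label{eq-intro}
\sd(\theta,\widehat\theta)\le\eps\quad\text{with probability at least
$1-\ee^{-N}$, as soon as}\quad n\ge CD/\eps^{2},
\end{equation}
where $C$ is a numerical constant. No measurement can do better by more than a
constant factor (Proposition~\ref{prop-lower}). For these states, quantum memory,
adaptivity, non-Gaussian operations and unlimited computation therefore bring no
gain in the order of the number of copies.

We start from the approach that \citet{Bar26} developed for estimating the
distribution of a determinantal process. There, the Hellinger affinity between two
projection processes is bounded from below by the overlap of the corresponding
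vectors of the exterior algebra. Under the Haar measure of a real Grassmannian,
the square of this overlap is shown to be a product of independent Beta
variables, and this controls the complexity of the Haar prior. In our problem the
Haar measure is the reference measure of the \emph{data} in \eqref{def-Q}, and the
squared overlap is the \emph{likelihood}. The same kind of factorisation then
splits the likelihood at a trial state $v$ into $k$ factors $B_{1},\ldots,B_{k}$. We
compute exactly the expectation under $Q_{\theta}$ of the logarithm of every
partial product (Proposition~\ref{prop-log}), and we use this formula in two ways.

The last factor $B_{k}$ provides a test between $v$ and $\theta$. From it we deduce
a converse to the overlap inequality: the Hellinger distance between $Q_{\theta}$
and $Q_{v}$ is of the same order as $\sd(\theta,v)$. The $T$-Bayes theory then
yields a robust estimator with the optimal rate (Theorem~\ref{thm-robust}).

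The gradient of $\log(B_{1}\cdots B_{k-j})$ with respect to $v$ provides a linear
correction to $v$. We show that, once rescaled, this \emph{truncated score} is
nearly unbiased when $j$ dominates the squared Frobenius distance between the
covariance matrices of $v$ and $\theta$, and that its variance is $O(j)$ in every
direction. The usual linear estimator of the covariance matrix has a variance of
order $k$ per entry, which is the source of the extra factor $k$ in earlier
bounds. Lowering $j$ geometrically, from the order of $k$ to a constant, removes
this factor. The number of relevant trial states at each scale is only
$\ee^{O(D)}$, so the same data can serve at all scales and no logarithm is lost.

\subsection{The literature}
\citet{AG23} showed that Slater determinants can be learnt in polynomial time from
single-copy measurements, and \citet{OG22} gave a guarantee in fidelity. The number
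of copies has since been reduced several times. For pure Gaussian states,
\citet{BMEL25} obtained $N^{3}/\eps^{2}$, and for Slater determinants \citet{CZ26}
obtained $Nk^{2}/\eps^{2}$, in both cases up to logarithms. These procedures
estimate the covariance matrix linearly and round the result. Random Gaussian
rotations followed by occupation measurements are the basis of fermionic classical
shadows, see \citet{ZRM21}, \citet{Low22} and \citet{WHLB23}.

The optimal order $N^{2}/\eps^{2}$ was established by \citet{WW25} and
\citet{CFG26}, for mixed states as well, by means of joint measurements of all the
copies. For mixed states such measurements cannot be avoided: \citet{Rub26a,Rub26b}
proved that the single-copy complexity is then of order $N^{3}/\eps^{2}$. For pure
states, the general method of \citet{ZLK24} reaches $N^{2}/\eps^{2}$ up to
logarithms with single copies, but it uses non-Gaussian measurements and a search
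over a net of exponential size. To the best of our knowledge, it was not known
whether the optimal order can be approached, even up to logarithms, with
single-copy Gaussian measurements, nor whether a single-copy procedure can
approach it in polynomial time. Inequality \eqref{eq-intro} answers both questions.

Besides \citet{Bar26}, we borrow the following ideas. Our preliminary estimator is
analysed as in \citet{GKKT20}. Correcting a discretised preliminary estimator by a
score is a device of Le Cam, see \citet{LC86}. The scores are averaged by the
algorithm of \citet{Hop20}, which achieves in polynomial time the deviation bounds
of \citet{LM19}. The proof of the lower bound is a classical argument, see
\citet{Har13}.

\subsection{Organisation of the paper and notation}
Section~\ref{sect-model} describes the models and their Haar measures.
Section~\ref{sect-robust} deals with the Hellinger distance and the robust
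estimator, and Section~\ref{sect-poly} with the polynomial-time estimator and its
optimality. All the proofs are gathered in Section~\ref{sect-proof}.

We write $[r]=\{1,\ldots,r\}$ and $\ex{X}_{\theta}=\ex{\theta,X\theta}$, inner products
being linear in their second argument. The operator, Frobenius and Euclidean norms
are $\|\cdot\|$, $\|\cdot\|_{F}$ and $|\cdot|$. The Beta distribution is
$\cB(\alpha,\beta)$. Expectations under $Q_{\theta}$ and $\Haar$ are denoted by
$\E_{\theta}$ and $\E$. The letters $c,C$ stand for positive numerical constants
that may change between occurrences. We set $\nu=1$ in model (S) and $\nu=2$ in
model (G). Running times count arithmetic operations, and spectral decompositions
and semidefinite programs are treated as exact polynomial-time primitives.

\section{The models and their Haar measures}\label{sect-model}

\subsection{Covariance projectors and quasi-particles}
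The facts in this subsection are standard, see for instance \citet{RS80}. Let $\cL$
be the linear span of the $c_{p}$ in model (S), and of the $c_{p}$ and $c_{p}^{*}$ in
model (G), with the inner product defined by $a^{*}b+ba^{*}=\ex{a,b}\Id$. A
\emph{mode} is a unit vector $a\in\cL$ with $a^{2}=0$. In model (G), the map
$a\mapsto a^{*}$ is a conjugation of $\cL$ and we write $\overline{M}$ for the
conjugate of a matrix $M$ acting on $\cL$. The formula
\[
\ex{a,P_{\theta}b}=\ex{a^{*}b}_{\theta}\qquad\text{for $a,b\in\cL$}
\]
defines an orthogonal projector $P_{\theta}$, the covariance matrix of $\theta$. The
map $\theta\mapsto P_{\theta}$ identifies $\Theta$ with the projectors of rank $k$ in
model (S), and with one of the two connected components of the set of projectors
satisfying $\overline P=\Id-P$ in model (G). States are always stored in this
form. By Wick's theorem, the expectation in $\theta$ of a product of linear
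combinations of the $c_{p},c_{p}^{*}$ is the Pfaffian of the expectations of the
pairs.

Fix a \emph{reference state} $v\in\Theta$. In model (S), let
$b_{1}^{*},\ldots,b_{k}^{*}$ be an orthonormal basis of the range of $P_{v}$ and
$b_{k+1},\ldots,b_{N}$ one of its kernel, and set
\[
\cA=[k],\qquad \cE=\{(i,l),\ i\le k<l\le N\}.
\]
In model (G), let $b_{1},\ldots,b_{N}$ be an orthonormal basis of the kernel of
$P_{v}$, and set
\[
\cA=[N],\qquad \cE=\{(i,l),\ i<l\le N\}.
\]
In both cases $|\cE|=D$, the $b_{p}$ satisfy the canonical anticommutation
relations and $b_{p}v=0$. We identify $e=(i,l)\in\cE$ with the set $\{i,l\}$ and put
$A_{e}=b_{l}^{*}b_{i}^{*}$. We also put $\sn_{p}=b_{p}^{*}b_{p}$ and, for $I\subset\cA$,
\[
Y_{I}=\sum_{i\in I}\sn_{i},\qquad \Pi_{I}=\prod_{i\in I}(1-\sn_{i}),\qquad
u_{I}(W)=\ex{\Pi_{I}}_{W}.
\]
On $\H$, the operator $\Pi_{[k]}$ is the projector onto $v$ (in model (G), because
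the parity is fixed). Thus $u_{[k]}(W)=|\ex{W,v}|^{2}$.

By Thouless' theorem, every $\theta\in\Theta$ that is not orthogonal to $v$ is
proportional to $\exp(\sum_{e}z_{e}A_{e})v$ for some $z\in\C^{\cE}$, and conversely.
Moreover, given any $\theta\in\Theta$, the $b_{p}$ can be chosen so that
\begin{equation}\label{eq-normal}
\theta=\exp\Big[\sum_{e}\fra_{e}(A_{e}-A_{e}^{*})\Big]v
=\prod_{e}(\cos\fra_{e}+\sin\fra_{e}\,A_{e})\,v,
\end{equation}
where $e$ runs over a family of disjoint pairs and $\fra_{e}\in[0,\pi/2]$. The
$\fra_{e}$ are the principal angles in model (S) and the Bloch--Messiah angles in
model (G). Let
\[
\Delta=\Delta(\theta,v)=\ex{Y_{\cA}}_{\theta}=\tr[P_{v}(\Id-P_{\theta})]
=\tfrac12\|P_{\theta}-P_{v}\|_{F}^{2}.
\]
By \eqref{eq-normal}, in the state $\theta$ the observable $Y_{\cA}/\nu$ is a sum of
independent Bernoulli variables with parameters $\sin^{2}\fra_{e}$. Hence
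\begin{equation}\label{eq-Delta}
\sd^{2}(\theta,v)\le\Delta\le(k+1)\|P_{\theta}-P_{v}\|^{2}\qquad\text{and}\qquad
\ex{Y_{\cA}^{2}}_{\theta}\le\Delta^{2}+2\Delta.
\end{equation}

Finally, let $\chi_{v}(M)=P_{v}M(\Id-P_{v})+(\Id-P_{v})MP_{v}$. The tangent space
$\cT_{v}$ consists of the Hermitian matrices $Z$ such that $\chi_{v}(Z)=Z$ and, in
model (G), $\overline Z=-Z$. The map $Z\mapsto(\ex{b_{l},Zb_{i}^{*}})_{(i,l)\in\cE}$ is
a real-linear bijection from $\cT_{v}$ onto $\C^{\cE}$. Its inverse $\tau_{v}$
satisfies
\begin{equation}\label{eq-tau}
\|\tau_{v}(z)\|_{F}\le2|z|\qquad\text{and}\qquad
\chi_{v}(P_{\theta})=\tau_{v}(x)\quad\text{with}\quad x=(\ex{A_{e}}_{\theta})_{e\in\cE}.
\end{equation}

\subsection{Factorisation of the likelihood}
With an integrable function $f$ on $\Theta$ we associate the operator
\[
\cO[f]=(\dim\H)\,\E\big[f(W)\,WW^{*}\big],\qquad\text{so that}\qquad
\E_{\theta}[f(W)]=\ex{\cO[f]}_{\theta}.
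\]
By Schur's lemma $\cO[1]=\Id$. For $I\subset\cA$ with $|I|\le k$, the space $\Pi_{I}\H$
is that of the same model on the modes outside $I$, with $N$ and $k$ both lowered
by $|I|$. We call it the \emph{reduced model}, we denote by $\cO_{I}$ the
corresponding map and we set $W_{I}=\Pi_{I}W/\sqrt{u_{I}(W)}$. For $s\in[k]$, let
\[
B_{s}=\frac{u_{[s]}}{u_{[s-1]}},\qquad \alpha_{s}=k-s+1,\qquad
\beta_{s}=\begin{cases}N-k&\text{in model (S),}\\ \alpha_{s}&\text{in model (G).}\end{cases}
\]
Note that $\sum_{s}\beta_{s}=D$. The next result is proven in
Section~\ref{pf-Haar}.

\begin{prop}\label{prop-Haar}
The following properties hold.
\begin{enumerate}[label=(\roman*)]
\item Under $\Haar$, the variables $B_{1},\ldots,B_{k}$ are independent and $B_{s}$ has
distribution $\cB(\alpha_{s},\beta_{s})$.
\item Under $Q_{\theta}$, the distribution of $B_{1}$ is
$(1-p)\cB(\alpha_{1}+1,\beta_{1})+p\,\cB(\alpha_{1},\beta_{1}+1)$ with
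$p=\ex{\sn_{1}}_{\theta}$.
\item For $I\subset\cA$ with $|I|<k$, there is a unital completely positive map
$\Lambda_{I}$ such that $\Pi_{I}\Lambda_{I}(X)\Pi_{I}=X$ and
$\cO[f(W_{I})]=\Lambda_{I}(\cO_{I}[f])$ for every integrable $f$. In particular,
$\|\cO[f(W_{I})]\|\le\|\cO_{I}[f]\|$.
\end{enumerate}
\end{prop}

Part (i) is the counterpart, for our two models, of Proposition~3 of
\citet{Bar26}. It determines the expectation of the truncated log-likelihoods. For
integers $j,y\ge0$, define
\[
\mu_{j}(y)=\int_{0}^{1}z^{j}\,[1-\nu(1-z)]^{y}\,dz\qquad\text{and}\qquad
\lambda_{j}(y)=\sum_{s=0}^{y-1}\mu_{j}(s).
\]

\begin{prop}\label{prop-log}
Let $0\le j\le k$ and $I\subset\cA$ with $|I|=k-j$. There is a number $\kappa_{j}$ such
that $\cO[\log u_{I}]=\kappa_{j}\Id-\lambda_{j}(Y_{I})$.
\end{prop}

The proof is given in Section~\ref{pf-log}. Taking $j=0$ shows that the
Kullback--Leibler divergence of $Q_{\theta}$ from $Q_{v}$ equals
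$\ex{\lambda_{0}(Y_{[k]})}_{\theta}$. In model (S), this is the expected harmonic number
of a sum of independent Bernoulli variables with parameters $\sin^{2}\fra_{e}$.

\section{Robust estimation}\label{sect-robust}

\subsection{The Hellinger distance between the outcomes}
We normalise the Hellinger distance by $h^{2}(Q,Q')=1-\int\sqrt{dQ\,dQ'}$. For a
density matrix $\rho$ on $\H$, we denote by $Q_{\rho}$ the distribution of the
outcome, whose density is $(\dim\H)\ex{\rho}_{W}$.

\begin{prop}\label{prop-h}
For all $\theta,v\in\Theta$ and every density matrix $\rho$ on $\H$,
\[
h^{2}(Q_{\rho},Q_{\theta})\le1-\ex{\rho}_{\theta}\qquad\text{and}\qquad
\frac{\sd(\theta,v)}{55}\le h(Q_{\theta},Q_{v})\le\sd(\theta,v).
\]
\end{prop}

The upper bounds hold for every measurement and correspond to Proposition~2 of
\citet{Bar26}. The lower bound fails when the basis is kept fixed, since distinct
subspaces may define the same determinantal process. The point is that the random
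rotation restores it with a constant that depends on neither $N$ nor $k$. The proof
is in Section~\ref{pf-h}.

\subsection{The $T$-Bayes estimator}
Let $W_{1},\ldots,W_{n}$ be independent, with arbitrary distributions whose average
is $\overline Q$. Let $\widetilde\theta$ be drawn from the $T$-Bayes posterior of
\citet{Bar24} for the model $\{Q_{\theta},\ \theta\in\Theta\}$ and the prior $\Haar$. We
need only the following property, which is stated as Theorem~1 in \citet{Bar26}.
Set $\gamma=7.9\times10^{-4}$ and
$\mathbf B(\theta,r)=\{v,\ nh^{2}(Q_{\theta},Q_{v})\le r\}$. If $r_{\star}$ is such that
\begin{equation}\label{eq-doubling}
0<\Haar(\mathbf B(\theta,2r))\le\ee^{\gamma r}\,\Haar(\mathbf B(\theta,r))
\qquad\text{for all $r\ge r_{\star}$,}
\end{equation}
then for every $\xi>0$, with probability at least $1-2\ee^{-\xi}$,
\begin{equation}\label{eq-TB}
h^{2}(\overline Q,Q_{\widetilde\theta})\le
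C\Big[h^{2}(\overline Q,Q_{\theta})+\frac{r_{\star}+1+\xi}{n}\Big].
\end{equation}
We obtain the following result, proven in Section~\ref{pf-robust}.

\begin{thm}\label{thm-robust}
Assume that $n\ge CD\log(2D)$. For all $\theta\in\Theta$ and $\xi>0$, with
probability at least $1-2\ee^{-\xi}$,
\[
\sd^{2}(\theta,\widetilde\theta)\le
C\Big[h^{2}(\overline Q,Q_{\theta})+\frac{D+\xi}{n}\Big].
\]
In particular, if all but at most $n'$ of the $W_{i}$ have distribution $Q_{\rho}$
for some density matrix $\rho$ on $\H$, then with the same probability
\[
1-\ex{\rho}_{\widetilde\theta}\le
C\Big[\min_{\theta\in\Theta}\big(1-\ex{\rho}_{\theta}\big)+\frac{n'+D+\xi}{n}\Big].
\]
\end{thm}

Up to $D$ outliers thus leave the order of the bound unchanged. This result has two
shortcomings: it requires $n$ to exceed $D\log D$, and we do not know how to sample
from the posterior efficiently. We now remove both when the model is well
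specified.

\section{A polynomial-time estimator}\label{sect-poly}

In this section $W_{1},\ldots,W_{n}$ are i.i.d.\ with distribution $Q_{\theta}$. We
may assume that $n=2m$ is even.

\subsection{A preliminary estimator}
From the first half of the sample, form the linear estimator
\[
\widehat M=\frac1m\sum_{i=1}^{m}\big[(k+\beta_{1}+1)P_{W_{i}}-k\,\Id\big]
\]
and let $P_{0}$ be its spectral projector for the interval $(1/2,+\infty)$. The
following bound is proven in Section~\ref{pf-init}.

\begin{prop}\label{prop-init}
Let $\delta\in(0,1/2]$ and $m\ge CD/\delta^{2}$. With probability at least
$1-\ee^{-N}/2$, we have $P_{0}=P_{v_{0}}$ for some $v_{0}\in\Theta$ and
$\|P_{0}-P_{\theta}\|\le\delta$.
\end{prop}

Together with \eqref{eq-Delta}, this gives the rate $kD/\eps^{2}$ of the earlier
works. When $k<64$ it is all we need, and we output $v_{0}$. When $k\ge64$ we use it
with a fixed $\delta$ only.

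\subsection{The truncated score}
Fix a reference state $v$. For $I\subset\cA$, let
$\cE_{I}=\{e\in\cE,\ e\cap\cA\subset I\}$ and
\[
S_{e}^{I}(W)=\frac{\ex{A_{e}\Pi_{I}}_{W}}{\ex{\Pi_{I}}_{W}}\qquad\text{for $e\in\cE_{I}$.}
\]
This ratio of two Pfaffians is a partial derivative of $\log u_{I}(W)$ with respect
to the reference state. Let $j$ be an integer with $16\le j\le k/4$. Choose three
subsets $I_{1},I_{2},I_{3}$ of $\cA$, of size $k-j$, whose complements in $\cA$ are
disjoint. Every $e\in\cE$ belongs to one of the $\cE_{I_{s}}$, and we let $I(e)$ be
the first such $I_{s}$. The \emph{truncated score at $v$ of order $j$} is the vector
\begin{equation}\label{def-xhat}
\widehat x(W)=\frac{j+\nu}{\nu}\,\big(S_{e}^{I(e)}(W)\big)_{e\in\cE}\in\C^{\cE}.
\end{equation}
It estimates the vector $x$ of \eqref{eq-tau}. The next result, proven in
Section~\ref{pf-score}, is the core of the paper.

\begin{prop}\label{prop-score}
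Let $16\le j\le k/4$ and $\eta\in(0,1]$. If $\Delta=\Delta(\theta,v)\le\eta j$, then
\[
|\E_{\theta}[\widehat x]-x|^{2}\le36\,\eta\,\Delta\qquad\text{and}\qquad
\E_{\theta}\big[|\ex{a,\widehat x}|^{2}\big]\le Cj\,|a|^{2}\quad
\text{for every $a\in\C^{\cE}$.}
\]
\end{prop}

Averaging $m$ scores with $j$ proportional to $\Delta\vee1$ therefore produces a
squared error of order $(\Delta\vee1)D/m$, plus a small fraction of $\Delta$. The
fact that the variance is bounded in every direction, and not only for each
coordinate, is what will allow us to reuse the data.

\subsection{The estimator and its performance}
We average the scores by means of Theorem~1.2 of \citet{Hop20}, which reads as
follows. There is an algorithm that takes $m$ i.i.d.\ vectors of $\R^{d}$ and a
number $\xi\in[1,cm]$, runs in time polynomial in $m$ and $d$, and returns
$\widehat\mu$ such that, if the vectors have mean $\mu$ and covariance matrix $\Sigma$,
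\begin{equation}\label{eq-Hop}
|\widehat\mu-\mu|\le C\Big(\sqrt{\tr\Sigma/m}+\sqrt{\|\Sigma\|\,\xi/m}\Big)
\quad\text{with probability at least $1-\ee^{-\xi}$.}
\end{equation}

Let $k\ge64$, $\delta=10^{-4}$ and $\eta=10^{-5}$. We work in a chart centred at
$v_{0}$ (if $v_{0}$ is not defined, the output is arbitrary). For $Z\in\cT_{v_{0}}$,
let $Z'$ be obtained by truncating the eigenvalues of $Z$ to $[-\delta,\delta]$, and
define $\Psi(Z)$ by
\begin{equation}\label{def-Psi}
2\Psi(Z)-\Id=2Z'+(2P_{0}-\Id)\sqrt{\Id-4Z'^{2}}.
\end{equation}
We shall check that $\Psi(Z)$ is the covariance matrix of an element of $\Theta$. Set
\[
r_{t}=2^{-t}\delta\sqrt{2(k+1)},\qquad j_{t}=16\vee\lceil2r_{t}^{2}/\eta\rceil,\qquad
\xi_{t}=c_{0}\,m\,(1\wedge r_{t}^{2}),
\]
where $c_{0}$ is a small numerical constant, and let $T$ be the first $t\ge0$ with
$r_{t}\le\eps/2$. Let $\mathcal G_{t}$ be the cubic lattice of mesh $r_{t}/\sqrt{2D}$ in a
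fixed orthonormal basis of the $2D$-dimensional Euclidean space
$(\cT_{v_{0}},\|\cdot\|_{F})$. Start from $Z_{0}=0$ and, for $t=0,\ldots,T-1$, proceed as
follows.
\begin{enumerate}[label=\arabic*.]
\item Let $v$ be the state with $P_{v}=\Psi(Z_{t})$, and choose the $b_{p}$ by a
deterministic rule.
\item Compute the truncated scores at $v$ of order $j_{t}$ for $W_{m+1},\ldots,W_{2m}$.
Let $\widehat\mu$ be the estimator \eqref{eq-Hop} of their mean, with $\xi=\xi_{t}$.
\item Let $Z_{t+1}$ be a point of $\mathcal G_{t+1}$ closest to
$\chi_{v_{0}}(P_{v}+\tau_{v}(\widehat\mu))$.
\end{enumerate}
The estimator $\widehat\theta$ is the state with covariance matrix $\Psi(Z_{T})$. Its
performance is established in Section~\ref{pf-main}.

\begin{thm}\label{thm-main}
There is a numerical constant $C$ such that the following holds in both models. If
$\eps\in(0,1)$ and $n\ge CD/\eps^{2}$, the estimator $\widehat\theta$ is computed in
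time polynomial in $N$ and $n$ and, for every $\theta\in\Theta$, it satisfies
$\sd(\theta,\widehat\theta)\le\eps$ with probability at least $1-\ee^{-N}$.
\end{thm}

We have made no attempt to obtain a small constant. The order is optimal by the
following bound, which is known for model (G), see \citet{WW25} and \citet{CFG26}.
We include its short proof in Section~\ref{pf-lower}.

\begin{prop}\label{prop-lower}
Let $D\ge6$ and $\eps\le1/10$. Suppose that a measurement on $\H^{\otimes n}$ returns,
for every input $\theta^{\otimes n}$ with $\theta\in\Theta$, an element of $\Theta$ within
distance $\eps$ of $\theta$ with probability at least $1/2$. Then $n\ge D/(8\eps^{2})$.
\end{prop}

Theorem~\ref{thm-main} also has a consequence for mixed states. \citet{WW25}
construct a channel that turns $n$ copies of a Gaussian state on $N$ modes into $n$
copies of a random Gaussian purification of it, on $2N$ modes. Applying our
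procedure to the output and discarding the auxiliary modes, one learns mixed
Gaussian states from $O(N^{2}/\eps^{2})$ copies. The purification is then the only
operation that acts on several copies.

\section{Proofs}\label{sect-proof}

We use repeatedly the identities
\begin{equation}\label{eq-cov}
g\,\cO[f]\,g^{-1}=\cO[f(g^{-1}\,\cdot)]\quad\text{for $g\in\Gamma$},\qquad
\tr(X\cO[f])=(\dim\H)\,\E[f(W)\ex{X}_{W}].
\end{equation}
For $K\subset[N]$, let $\Gamma_{K}\subset\Gamma$ be the group of the modes outside $K$. It
acts irreducibly on every nonzero joint eigenspace in $\H$ of the $\sn_{p}$, $p\in K$.
Up to scalars, $\Gamma$ also contains the phase rotations $\exp(\mathrm{i}t\,\sn_{p})$.
Schur's lemma and \eqref{eq-cov} then give the following.

\begin{lem}\label{lem-Schur}
If $f$ is invariant under $\Gamma_{K}$ and under the phase rotations of the modes of
$K$, then
\[
\cO[f]=\sum_{R}\frac{\E[f(W)\ex{R}_{W}]}{\E[\ex{R}_{W}]}\,R,
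\]
where $R$ runs over the projectors onto the nonzero joint eigenspaces of the
$\sn_{p}$, $p\in K$.
\end{lem}

\subsection{Proof of Proposition~\ref{prop-Haar}}\label{pf-Haar}
We have $B_{1}=\ex{b_{1}^{*},P_{W}b_{1}^{*}}$. In model (S), this is distributed as the
squared norm of the projection of a uniform unit vector of $\C^{N}$ onto a subspace
of dimension $k$, that is, as $\cB(k,N-k)$. In model (G), write
$2P_{W}-\Id=\mathrm{i}J$, where $J$ is an orthogonal antisymmetric matrix on $\R^{2N}$
whose distribution is invariant under conjugation by $SO(2N)$. Then
$2B_{1}-1=\ex{y,Jy'}$ for two orthonormal vectors $y,y'$, and $Jy'$ is uniform on the
unit sphere of the orthogonal complement of $y'$. The density of $2B_{1}-1$ is thus
proportional to $(1-t^{2})^{N-2}$, and $B_{1}$ has distribution $\cB(k,k)$.

Let $W'=W_{\{1\}}$ and let $\cL'$ be the analogue of $\cL$ for the modes $2,\ldots,N$.
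Separating in Thouless' formula the pairs that contain the index $1$, we see that
almost surely $W'$ is a state of the reduced model and
\begin{equation}\label{eq-split}
W=\sqrt{B_{1}}\,(1+b_{1}^{*}a^{*})\,W'\qquad\text{for some $a\in\cL'$.}
\end{equation}
The group $\Gamma_{\{1\}}$ preserves $B_{1}$ and acts transitively on the reduced
states. Hence $W'$ is Haar-distributed and independent of $B_{1}$, and (i) follows
by induction. Part (ii) is Lemma~\ref{lem-Schur} for $K=\{1\}$ and the functions of
$B_{1}$, because the distribution $\cB(\alpha_{1},\beta_{1})$ weighted by $B_{1}$ or by
$1-B_{1}$ is $\cB(\alpha_{1}+1,\beta_{1})$ or $\cB(\alpha_{1},\beta_{1}+1)$.

By composition, it suffices to prove (iii) for $I=\{1\}$. The space
$\cX=\{a^{*}W',\ a\in\cL'\}$ has dimension $\beta_{1}$, and the projector onto it is
$\sum_{a}a^{*}W'W'^{*}a$, where $a$ runs over an orthonormal basis of $\cL'$. Indeed,
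this sum does not depend on the basis, and the claim is clear in a basis that
diagonalises $P_{W'}$. By \eqref{eq-split}, the vector $b_{1}W$ lies in $\cX$ and has
squared norm $1-B_{1}$. Given $W'$, the distribution of $W$ is invariant under the
phase rotations of the first mode, and under the stabiliser of $W'$ in
$\Gamma_{\{1\}}$, which acts irreducibly on $\cX$. Therefore
\[
\E[WW^{*}\mid W']=\frac{\alpha_{1}}{\alpha_{1}+\beta_{1}}\,\Lambda(W'W'^{*})
\quad\text{with}\quad
\Lambda(X)=X+\frac1{\alpha_{1}}\sum_{a}b_{1}^{*}a^{*}Xa\,b_{1}.
\]
Since $\dim(\Pi_{I}\H)/\dim\H=\E[B_{1}]=\alpha_{1}/(\alpha_{1}+\beta_{1})$, we get
$\cO[f(W')]=\Lambda(\cO_{I}[f])$. The map $\Lambda$ is completely positive and satisfies
$\Pi_{I}\Lambda(X)\Pi_{I}=X$. Taking $f=1$ shows that it is unital, so it does not
increase the operator norm.

\subsection{Proof of Proposition~\ref{prop-log}}\label{pf-log}
We may assume that $I=[r]$ with $r=k-j$. By Lemma~\ref{lem-Schur} and the invariance
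of $u_{I}$ under permutations of $I$, we have $\cO[\log u_{I}]=\ell(Y_{I})$ for some
function $\ell$. For a function $\phi$ and $0\le s\le r$, set
\[
\mathrm{av}_{s}(\phi)=\tr[\phi(Y_{I})\Pi_{[s]}]\big/\tr\Pi_{[s]}.
\]
This is an average of $\phi(0),\ldots,\phi(r-s)$ with positive weights (in model (S)
because $r\le N-k$). These $r+1$ averages therefore determine $\phi$ on $\{0,\ldots,r\}$.
By \eqref{eq-cov}, $\mathrm{av}_{s}(\ell)=\E[u_{[s]}\log u_{[r]}]/\E[u_{[s]}]$, and
Proposition~\ref{prop-Haar}(i) gives, for $s\in[r]$,
\begin{equation}\label{eq-incr}
\mathrm{av}_{s}(\ell)-\mathrm{av}_{s-1}(\ell)
=\frac{\E[B_{s}\log B_{s}]}{\E[B_{s}]}-\E[\log B_{s}]
=\frac1{\alpha_{s}}-\frac1{\alpha_{s}+\beta_{s}}.
\end{equation}
It remains to check that $-\lambda_{j}$ satisfies the same equations, since
$\ell+\lambda_{j}$ is then constant.

In model (G), the weights of $\mathrm{av}_{s}$ are those of the binomial distribution
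with parameters $r-s$ and $1/2$, because $r\le N-1$. Hence
\[
\lambda_{j}(y)=\int_{0}^{1}z^{j}\,\frac{1-(2z-1)^{y}}{2(1-z)}\,dz,\qquad
\mathrm{av}_{s}(\lambda_{j})=\int_{0}^{1}z^{j}\,\frac{1-z^{r-s}}{2(1-z)}\,dz,
\]
and $\mathrm{av}_{s-1}(\lambda_{j})-\mathrm{av}_{s}(\lambda_{j})=1/(2\alpha_{s})$, as required.

In model (S), $\lambda_{j}(y)=H_{j+y}-H_{j}$, where $H_{y}$ is the $y$-th harmonic number.
For the weights of $\mathrm{av}_{s}$, the variable $j+Y_{I}$ is distributed as
$|U\setminus I|$, where $U$ is a uniform subset of $[N]\setminus[s]$ of size $k-s$.
Generate $U$ from $[N]\setminus[s]$ by deleting uniformly chosen points one at a time.
Before each deletion, the current set has some size $p>k-s$ and contains $p'\ge j+1$
points outside $I$. The deletion lowers $H_{p'}$ by $(p'/p)(1/p')=1/p$ in
expectation. Thus
\[
\mathrm{av}_{s}(\lambda_{j})=H_{N-r}-(H_{N-s}-H_{k-s})-H_{j},
\]
and $\mathrm{av}_{s-1}(\lambda_{j})-\mathrm{av}_{s}(\lambda_{j})=(k-s+1)^{-1}-(N-s+1)^{-1}$,
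which agrees with \eqref{eq-incr}.

\subsection{Proof of Proposition~\ref{prop-h}}\label{pf-h}
We may assume that $\ex{\rho}_{\theta}>0$. By the Cauchy--Schwarz inequality,
$\ex{\rho}_{W}\ex{\rho}_{\theta}\ge|\ex{\theta,\rho W}|^{2}$. The affinity between
$Q_{\rho}$ and $Q_{\theta}$ is therefore at least
\[
\ex{\rho}_{\theta}^{-1/2}\,(\dim\H)\,\big|\E[\ex{\theta,\rho W}\ex{W,\theta}]\big|
=\ex{\rho}_{\theta}^{1/2}\ge\ex{\rho}_{\theta}.
\]
This proves the upper bounds.

For the lower bound, consider the last factor $B_{k}$ relative to $v$, and let
$\beta=\beta_{k}$. It is the first factor of the model reduced by $[k-1]$. By
Proposition~\ref{prop-Haar}(ii) and (iii), its distribution under $Q_{\theta}$ is
\[
(1-p)\,\cB(2,\beta)+p\,\cB(1,\beta+1)\qquad\text{with}\qquad
p=\ex{\Lambda_{[k-1]}(\sn_{k})}_{\theta},
\]
and $p=0$ when $\theta=v$. The expected logarithms of these two Beta distributions
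differ by $1$. Since $\log B_{k}=\log u_{[k]}-\log u_{[k-1]}$,
Proposition~\ref{prop-log} yields
\[
p=\E_{v}[\log B_{k}]-\E_{\theta}[\log B_{k}]
=\ex{\lambda_{0}(Y_{[k]})-\lambda_{1}(Y_{[k-1]})}_{\theta}.
\]
From $\mu_{1}(s)=\mu_{0}(s)-[\mu_{0}(s)-\mu_{0}(s+1)]/\nu$ we get
$\lambda_{1}(y)=\lambda_{0}(y)-[1-\mu_{0}(y)]/\nu$. Writing $Y=Y_{[k-1]}$, we obtain
\[
p=\big\langle\sn_{k}\,\mu_{0}(Y)+[1-\mu_{0}(Y)]/\nu\big\rangle_{\theta}.
\]
Now $\mu_{0}(0)=1$, and for $y\ge1$ the number $\mu_{0}(y)$ lies in $[0,1/2]$ in model (S)
and in $[0,1/3]$ in model (G). The operator between the brackets is thus at least
$(1-\Pi_{[k]})/3$, so that $p\ge\sd^{2}(\theta,v)/3$. The distribution functions of
$\cB(1,\beta+1)$ and $\cB(2,\beta)$ differ by $(\beta+1)t(1-t)^{\beta}$, which is at least
$1/\ee$ at $t=1/(\beta+1)$. As the total variation distance is at most $\sqrt2\,h$,
\begin{equation}\label{eq-hcrude}
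h(Q_{\theta},Q_{v})\ge\frac{p}{\ee\sqrt2}\ge\frac{\sd^{2}(\theta,v)}{12}.
\end{equation}

We now remove the square by moving along a geodesic. Write $\theta=gv$ as in
\eqref{eq-normal}, with $g\in\Gamma$, and let $\sigma^{2}=\sum_{e}\fra_{e}^{2}$, so that
$\sigma\ge\sd(\theta,v)$. We use $\cos^{2}z\le\exp(-z^{2})$ on $[0,\pi/2]$. If $\sigma>1$,
then $\sd^{2}(\theta,v)\ge1-\ee^{-1}$ and \eqref{eq-hcrude} is enough. If $0<\sigma\le1$,
the integer $t=\lfloor1/\sigma\rfloor$ satisfies $1/2\le t\sigma\le1$, and
\[
\sd^{2}(g^{t}v,v)=1-\prod_{e}\cos^{2}(t\fra_{e})\ge1-\ee^{-1/4}.
\]
The distance $h(Q_{g^{s+1}v},Q_{g^{s}v})$ does not depend on $s$. By the triangle
inequality and \eqref{eq-hcrude},
\[
h(Q_{\theta},Q_{v})\ge\frac{h(Q_{g^{t}v},Q_{v})}{t}\ge\frac{1-\ee^{-1/4}}{12}\,\sigma
\ge\frac{\sd(\theta,v)}{55}.
\]

\subsection{Proof of Theorem~\ref{thm-robust}}\label{pf-robust}
Let $F$ be the distribution function of $-\log|\ex{W,\theta}|^{2}$ under $\Haar$. By
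Proposition~\ref{prop-Haar}(i), this variable is a sum of $k$ independent terms with
densities $f_{s}(y)$ proportional to $\ee^{-\alpha_{s}y}(1-\ee^{-y})^{\beta_{s}-1}$. For
$z\ge1$ we have $f_{s}(zy)\le z^{\beta_{s}-1}f_{s}(y)$, and a change of variables gives
\begin{equation}\label{eq-F}
F(zy)\le z^{D}F(y)\qquad\text{for all $y>0$ and $z\ge1$.}
\end{equation}
Moreover $\E[-\log B_{s}]\le\beta_{s}$, so $F(2D)\ge1/2$ by Markov's inequality.

Set $L=55^{2}$. By Proposition~\ref{prop-h}, $\Haar(\mathbf B(\theta,r))\ge F(r/n)>0$. If
$r\le n/(4L)$, the same proposition gives $\Haar(\mathbf B(\theta,2r))\le F(4Lr/n)$,
because $-\log(1-t)\le2t$ on $[0,1/2]$. By \eqref{eq-F}, the ratio of the masses of the
two balls is then at most $(4L)^{D}$. If $r>n/(4L)$, then
\[
\Haar(\mathbf B(\theta,r))\ge F(1/(4L))\ge(8LD)^{-D}/2\ge\ee^{-\gamma r}
\]
by our assumption on $n$. Hence \eqref{eq-doubling} holds with
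$r_{\star}=\gamma^{-1}D\log(4L)$. The first assertion follows from \eqref{eq-TB}, the
triangle inequality and Proposition~\ref{prop-h}.

For the second one, the convexity of $h^{2}$ gives
$h^{2}(\overline Q,Q_{\theta})\le n'/n+1-\ex{\rho}_{\theta}$. We conclude with
\[
\sqrt{1-\ex{\rho}_{\widetilde\theta}}
=\|(\Id-\widetilde\theta\widetilde\theta^{*})\rho^{1/2}\|_{F}
\le\sqrt{1-\ex{\rho}_{\theta}}+\sd(\theta,\widetilde\theta).
\]

\subsection{Proof of Proposition~\ref{prop-init}}\label{pf-init}
Let $a$ be a mode. It equals $b_{1}^{*}$ for a suitable reference state. By
Proposition~\ref{prop-Haar}(ii), the variable $B=\ex{a,P_{W}a}$ has distribution
$\cB(\alpha,s-\alpha)$ given $\alpha$, where $s=k+\beta_{1}+1$ and $\alpha-k$ is a
Bernoulli variable with mean $\ex{a,P_{\theta}a}$. The product of $B$ with an
independent Gamma variable of shape $s$ is, given $\alpha$, a Gamma variable of
shape $\alpha$. Jensen's inequality thus gives, for $|t|\le1/2$,
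\[
\E_{\theta}[\ee^{t(sB-\alpha)}\mid\alpha]\le\ee^{-t\alpha}(1-t)^{-\alpha}\le\ee^{(k+1)t^{2}}.
\]
With Hoeffding's lemma for $\alpha$, the Laplace transform of
$sB-k-\ex{a,P_{\theta}a}$ is at most $\exp(3kt^{2})$ for $|t|\le1/2$. For
$E=\widehat M-P_{\theta}$, it follows that $|\ex{a,Ea}|>\delta/4$ with probability at
most $2\exp(-m\delta^{2}/(192k))$.

The norm of $E$ is the supremum of $|\ex{a,Ea}|$ over the modes. In model (S), every
unit vector is a mode. In model (G), $\overline E=-E$, so a unit eigenvector $a$ with
a nonzero eigenvalue is orthogonal to $a^{*}$, which means that $a^{2}=0$. The set of
modes has a $1/4$-net with at most $9^{4N}$ points, and $\|E\|$ is at most twice the
maximum over this net. Since $kN\le2D$, a union bound shows that $\|E\|\le\delta/2$ with
probability at least $1-\ee^{-N}/2$.

On this event the spectrum of $\widehat M$ lies within $\delta/2$ of $\{0,1\}$, so
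$\|P_{0}-\widehat M\|\le\delta/2$ and $\|P_{0}-P_{\theta}\|\le\delta$. The spectral
projectors of $P_{\theta}+tE$, $t\in[0,1]$, form a continuous path from $P_{\theta}$ to
$P_{0}$, along which $\overline P=\Id-P$ in model (G). Hence $P_{0}$ is the covariance
matrix of an element of $\Theta$.

\subsection{Proof of Proposition~\ref{prop-score}}\label{pf-score}
Fix $I\subset\cA$ with $|I|=k-j$ and write $S_{e}=S_{e}^{I}$. We need two lemmas.

\begin{lem}\label{lem-mean}
There is a function $\phi$ with $0\le\phi(y)\le2y/j$ such that, for every $e\in\cE_{I}$,
\[
\frac{j+\nu}{\nu}\,\cO[S_{e}]=A_{e}\,[1-\phi(Y_{I})].
\]
\end{lem}

\begin{proof}
For $|\zeta|=1$, let $X=\zeta A_{e}-\overline\zeta A_{e}^{*}$ and $g_{t}=\exp(tX)\in\Gamma$.
Since $\Pi_{I}A_{e}=0$, we have
$[X,\Pi_{I}]=\zeta A_{e}\Pi_{I}+\overline\zeta\Pi_{I}A_{e}^{*}$. Therefore
\[
\frac{d}{dt}\log u_{I}(g_{t}^{-1}W)
=(\zeta S_{e}+\overline{\zeta S_{e}})(g_{t}^{-1}W).
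\]
Now $|S_{e}|\le u_{I}^{-1/2}$, which is integrable by Proposition~\ref{prop-Haar}(i).
By Fubini's theorem and the invariance of $\Haar$, we may thus differentiate the
identity $\cO[\log u_{I}(g_{t}^{-1}\cdot)]=g_{t}\cO[\log u_{I}]g_{t}^{-1}$ at $t=0$. With
Proposition~\ref{prop-log}, this gives
$\cO[\zeta S_{e}+\overline{\zeta S_{e}}]=[\lambda_{j}(Y_{I}),X]$. The operator $A_{e}$
raises $Y_{I}$ by $\nu$, and comparing the coefficients of $\zeta$ we get
\[
\cO[S_{e}]=A_{e}\,[\lambda_{j}(Y_{I}+\nu)-\lambda_{j}(Y_{I})].
\]
For $\nu\in\{1,2\}$,
\[
\lambda_{j}(y+\nu)-\lambda_{j}(y)=\nu\int_{0}^{1}z^{j+\nu-1}[1-\nu(1-z)]^{y}\,dz.
\]
This equals $\nu/(j+\nu)$ at $y=0$. As $0\le1-w^{y}\le y(1-w)$ for $w\in[-1,1]$, the
lemma holds with $0\le\phi(y)\le\nu y/(j+\nu+1)$.
\end{proof}

\begin{lem}\label{lem-second}
For $e\in\cE_{I}$ we have $\|\cO[|S_{e}|^{2}]\|\le C/j$. If $e=(i,l)$ and $e'=(i',l')$ are
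disjoint elements of $\cE_{I}$, then
\[
\|\cO[S_{e}\overline{S_{e'}}]\|\le C/j^{2}\qquad\text{and}\qquad
\cO[S_{e}\overline{S_{e'}}]=\sn_{i}\,\cO[S_{e}\overline{S_{e'}}]\,\sn_{i'}.
\]
\end{lem}

\begin{proof}
Let $f=S_{e}\overline{S_{e'}}$ and $A=A_{e}A_{e'}^{*}$. By \eqref{eq-cov}, conjugation by a
phase rotation multiplies $\cO[f]$ and $A$ by the same scalar. Hence $\cO[f]$ vanishes
outside the eigenspace on which $(\sn_{i},\sn_{l},\sn_{i'},\sn_{l'})=(0,0,1,1)$, and maps
it into the one on which these operators equal $(1,1,0,0)$. This proves the last
identity.

Let $K=e$ for the first bound and $K=e\cup e'$ for the second. The scores involved
are the scores of the reduced state $W_{I\setminus K}$ for the set $I\cap K$. By
Proposition~\ref{prop-Haar}(iii), it suffices to prove the two bounds in the reduced
model. We may therefore assume that $I=K\cap\cA$ and $j<k\le j+4$. In model (S) we
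still have $k\le N/2$. Set $q=k/N$ in model (S) and $q=1/2$ in model (G), so that in the
latter case all the powers of $q$ below are numerical constants. We write
$\|\cdot\|_{p}$ for the norm of $L^{p}(\Haar)$, and we only use bounded values of $p$.

Since $j\ge16$, the moments of the Beta distributions and
Proposition~\ref{prop-Haar}(i) give
\begin{equation}\label{eq-m1}
\|u_{[s]}\|_{p}\le Cq^{s}\quad\text{for $s\le4$},\qquad \|1/u_{I}\|_{8}\le Cq^{-|I|}.
\end{equation}
Call \emph{off-diagonal} a function $\omega(W)=\ex{aa'}_{W}$ where
$a\in\{b_{s},b_{s}^{*}\}$, $a'\in\{b_{s'},b_{s'}^{*}\}$ and $s\ne s'$. We claim that
\begin{equation}\label{eq-m2}
\|\omega\|_{p}\le Cq/\sqrt j.
\end{equation}
In model (S), either $\omega=0$ or $\omega=\pm\ex{y,P_{W}y'}$ for two orthogonal modes
$y,y'$. Given $B=\ex{y',P_{W}y'}$, the vector $P_{W}y'-By'$ is uniform on the sphere of
radius $\sqrt{B(1-B)}$ of the orthogonal complement of $y'$. Hence
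$\|\omega\|_{p}\le C\sqrt{q/N}=Cq/\sqrt k$. In model (G), $\omega$ is a linear combination,
with bounded coefficients, of four off-diagonal entries of the matrix $J$ of
Section~\ref{pf-Haar}. Each of them is a coordinate of a uniform unit vector of
$\R^{2N-1}$. This proves \eqref{eq-m2}.

The numerator of $S_{e}$ is $\ex{A_{e}\Pi_{I\setminus e}}_{W}$. By Wick's theorem, it is a
signed sum of a bounded number of products of expectations of pairs. In each
product, the factor that contains $b_{i}^{*}$ is off-diagonal, and each other factor
is either off-diagonal or of the form $u_{\{s\}}$. In model (S) there are exactly $|I|$
factors. H\"older's inequality, \eqref{eq-m1} and \eqref{eq-m2} therefore give
\begin{equation}\label{eq-m3}
\|S_{e}\|_{4}\le C/\sqrt j,\qquad\text{and likewise}\qquad
\|\ex{A^{*}}_{W}\|_{2}\le Cq^{2}/j,
\end{equation}
since every term in the Wick expansion of $\ex{A^{*}}_{W}$ is a product of two
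off-diagonal functions.

Let $R$ be the projector onto a joint eigenspace of the $\sn_{p}$, $p\in K$. In model
(S), let $s$ be the number of modes of $K$ that contain a particle on this
eigenspace, and in model (G) let $s=0$. Then
\begin{equation}\label{eq-m4}
\E[\ex{R}_{W}]=\frac{\tr R}{\dim\H}\ge cq^{s}\qquad\text{and}\qquad
\|\ex{R}_{W}\|_{2}\le\|u_{[s]}\|_{2}\le Cq^{s}.
\end{equation}
In model (S), the first bound is a hypergeometric probability with $17\le k\le N/2$,
and the second follows by bounding $R$ by the projector onto the states in which
these $s$ modes are occupied. In model (G), $\tr R/\dim\H=2^{-|K|}$.

By Lemma~\ref{lem-Schur}, \eqref{eq-m3} and \eqref{eq-m4}, the eigenvalues of
$\cO[|S_{e}|^{2}]$ are at most $\|S_{e}\|_{4}^{2}\,\|\ex{R}_{W}\|_{2}/\E[\ex{R}_{W}]\le C/j$.
Next, $\cO[f]$ commutes with $\Gamma_{K}$, so the first paragraph of the proof and
Schur's lemma show that $\cO[f]=zA$ for some $z\in\C$. The operator $A^{*}A$ is one of
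the projectors $R$, with $s=2$ in model (S). By \eqref{eq-cov},
\[
|z|=\frac{|\E[f(W)\ex{A^{*}}_{W}]|}{\E[\ex{A^{*}A}_{W}]}
\le\frac{\|S_{e}\|_{4}\,\|S_{e'}\|_{4}\,\|\ex{A^{*}}_{W}\|_{2}}{cq^{2}}\le\frac{C}{j^{2}}.
\qedhere
\]
\end{proof}

We turn to the proposition, and start with the bias. Let $\psi=\phi(Y_{I})\theta$. By
\eqref{eq-Delta} and the assumption $\Delta\le\eta j$,
\[
|\psi|^{2}\le4(\Delta^{2}+2\Delta)/j^{2}\le12\eta.
\]
By Lemma~\ref{lem-mean}, if $e=(i,l)$ and $I(e)=I$, then
$\E_{\theta}[\widehat x_{e}]-x_{e}=\ex{b_{i}\theta,b_{l}^{*}\psi}$. The anticommutation
relations give $\|\sum_{l}a_{l}b_{l}^{*}\|=|a|$ for $a\in\C^{N}$, whence
\[
\sum_{i\in\cA}\sum_{l}|\ex{b_{i}\theta,b_{l}^{*}\psi}|^{2}
\le\sum_{i\in\cA}|b_{i}\theta|^{2}\,|\psi|^{2}=\Delta\,|\psi|^{2}\le12\eta\Delta.
\]
Summing over the three sets $I_{1},I_{2},I_{3}$ proves the first inequality.

For the second one, let $a\in\C^{\cE_{I}}$. The sum $\sum_{e}a_{e}S_{e}$ depends on $a$ only
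through the operator $\sum_{e}a_{e}A_{e}$. We may replace the $b_{i}$, $i\in I$, by another
orthonormal basis of their span, and in model (S) we may do the same with the
$b_{l}$, $l>k$. This changes neither $\Pi_{I}$ nor $Y_{\cA}$ nor $|a|$. By the singular
value decomposition in model (S), and by the normal form of complex antisymmetric
matrices under unitary congruence in model (G), we may thus assume that $a$ is
supported on disjoint pairs $e=(i_{e},l_{e})$. Lemma~\ref{lem-second} and the
Cauchy--Schwarz inequality then give
\[
\E_{\theta}\Big[\Big|\sum_{e}a_{e}S_{e}\Big|^{2}\Big]
\le\frac Cj|a|^{2}+\frac C{j^{2}}\Big(\sum_{e}|a_{e}|\,\ex{\sn_{i_{e}}}_{\theta}^{1/2}\Big)^{2}
\le C\Big(\frac1j+\frac{\Delta}{j^{2}}\Big)|a|^{2}\le\frac{2C}j|a|^{2}.
\]
By \eqref{def-xhat}, a linear form in $\widehat x$ is $(j+\nu)/\nu$ times the sum of
three such terms, and the result follows.

\subsection{Proof of Theorem~\ref{thm-main}}\label{pf-main}
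If $k<64$, we apply Proposition~\ref{prop-init} with $\delta=\eps/8$ and conclude by
\eqref{eq-Delta}. Assume now that $k\ge64$. We condition on the first half of the
sample and assume that the conclusion of Proposition~\ref{prop-init} holds with
$\delta=10^{-4}$. Let $Z^{\star}=\chi_{v_{0}}(P_{\theta})=\chi_{v_{0}}(P_{\theta}-P_{0})$. Then
$\|Z^{\star}\|\le\delta$ and, by \eqref{eq-Delta}, $\|Z^{\star}\|_{F}\le r_{0}$.

\smallskip\noindent\emph{The chart.} Let $V=2P_{0}-\Id$. Truncation is an odd function,
so $Z'\in\cT_{v_{0}}$, and $Z'$ anticommutes with $V$. The square of the right-hand side
of \eqref{def-Psi} is therefore $\Id$. Hence $\Psi(Z)$ is a projector, which satisfies
$\overline P=\Id-P$ in model (G). It depends continuously on $Z$ and $\Psi(0)=P_{0}$, so
it is the covariance matrix of an element of $\Theta$. Moreover
$\|\Psi(Z)-P_{0}\|\le2\delta$.

Write $2P_{\theta}-\Id=2Z^{\star}+VR$, where $R$ is Hermitian and commutes with $V$. Then
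$\|R-\Id\|\le2\delta$, and the block-diagonal part of the identity
$(2P_{\theta}-\Id)^{2}=\Id$ reads $R^{2}+4Z^{\star2}=\Id$. Thus $\Psi(Z^{\star})=P_{\theta}$. A
Lipschitz function of a real variable acts on Hermitian matrices with the same
Lipschitz constant for $\|\cdot\|_{F}$. We deduce that, for every $Z\in\cT_{v_{0}}$,
\begin{equation}\label{eq-chart}
\|\Psi(Z)-P_{\theta}\|_{F}\le2\|Z-Z^{\star}\|_{F}\qquad\text{and}\qquad
\|\Psi(Z)-P_{\theta}\|\le3\delta.
\end{equation}

\smallskip\noindent\emph{A good event.} For $t<T$, let $\mathcal Z_{t}$ be the set of the
$Z\in\mathcal G_{t}$ such that $\|Z-Z^{\star}\|_{F}\le r_{t}$. It does not depend on the second
half of the sample. The cells of $\mathcal G_{t}$ centred at its points lie in a ball of
radius $3r_{t}/2$. Comparing volumes,
\[
|\mathcal Z_{t}|\le(9\pi D/2)^{D}/D!\le\ee^{4D}.
\]
Fix $Z\in\mathcal Z_{t}$ and let $P_{v}=\Psi(Z)$. By \eqref{eq-chart},
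$\Delta(\theta,v)\le2r_{t}^{2}\le\eta j_{t}$. Our choices of $\delta$ and $\eta$ ensure that
$16\le j_{t}\le k/4$, so Proposition~\ref{prop-score} applies. Viewed as a vector of
$\R^{2D}$, the score has a covariance matrix with norm at most
$Cj_{t}\le C(1\vee r_{t}^{2})$, hence with trace at most $CD(1\vee r_{t}^{2})$.

Since $r_{t}>\eps/2$, we have $\xi_{t}\ge\xi:=c_{0}m\eps^{2}/4$. We first choose $c_{0}$ small
and then the constant of the theorem large, so that $\xi\ge10D$. By \eqref{eq-Hop},
with probability at least $1-\ee^{-\xi_{t}}$, the estimator $\widehat\mu$ computed at $v$
satisfies
\begin{equation}\label{eq-noise}
|\widehat\mu-\E_{\theta}[\widehat x]|\le C\sqrt{(1\vee r_{t}^{2})\,\xi_{t}/m}
=C\sqrt{c_{0}}\,r_{t}\le r_{t}/24.
\end{equation}
At most $D$ values of $t$ satisfy $r_{t}\ge1$. For the other ones, the numbers $\xi_{t}$
form a geometric progression with ratio $4$ whose smallest term is at least $\xi$.
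Consequently, \eqref{eq-noise} holds for all $t<T$ and all $Z\in\mathcal Z_{t}$, except
with probability at most
\[
\ee^{4D}(D+2)\,\ee^{-\xi}\le\ee^{-2D}/2\le\ee^{-N}/2.
\]

\smallskip\noindent\emph{The induction.} On this event, we show that
$\|Z_{t}-Z^{\star}\|_{F}\le r_{t}$ for all $t\le T$. This is true for $t=0$. If it is true for
some $t<T$, then $Z_{t}\in\mathcal Z_{t}$. Let $P_{v}=\Psi(Z_{t})$ and $E=P_{\theta}-P_{v}$. By
\eqref{eq-tau},
\[
P_{v}+\tau_{v}(\widehat\mu)-P_{\theta}
=\tau_{v}(\widehat\mu-\E_{\theta}[\widehat x])+\tau_{v}(\E_{\theta}[\widehat x]-x)-[E-\chi_{v}(E)].
\]
The Frobenius norm of the first term is at most $r_{t}/12$ by \eqref{eq-noise}. That of
the second is at most $12\sqrt{2\eta}\,r_{t}\le r_{t}/12$ by Proposition~\ref{prop-score}.
Since $P_{\theta}$ and $P_{v}$ are projectors, the two diagonal blocks of $E$ with respect
to $P_{v}$ are, up to their signs, those of $E^{2}$. By \eqref{eq-chart}, the norm of the
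third term is therefore at most $\|E\|\,\|E\|_{F}\le6\delta r_{t}\le r_{t}/12$. The map
$\chi_{v_{0}}$ does not increase the Frobenius norm, and rounding to $\mathcal G_{t+1}$ moves
a point by at most $r_{t+1}/2$. Hence
\[
\|Z_{t+1}-Z^{\star}\|_{F}\le r_{t}/4+r_{t+1}/2=r_{t+1}.
\]
Finally, \eqref{eq-Delta} and \eqref{eq-chart} give
$\sd^{2}(\theta,\widehat\theta)\le2r_{T}^{2}\le\eps^{2}$.

There are $T=O(\log(k/\eps))$ rounds. Each of them requires $O(mD)$ Pfaffians of size
$O(N)$, a bounded number of spectral decompositions and one call to the algorithm
\eqref{eq-Hop}. The running time is thus polynomial in $N$ and $n$.

\subsection{Proof of Proposition~\ref{prop-lower}}\label{pf-lower}
The vectors $\theta^{\otimes n}$, $\theta\in\Theta$, span an irreducible representation of
$\Gamma$, since $\Theta$ is the orbit of a highest weight vector. Let $R_{n}$ be the
projector onto it and $d_{n}$ its dimension. By Schur's lemma,
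$\E[(WW^{*})^{\otimes n}]=R_{n}/d_{n}$, so that $1/d_{n}=\prod_{s}\E[B_{s}^{n}]$. Draw $\theta$
from $\Haar$, and let $M$ be the measurement and $\theta'$ its output. Let
$p=\lceil\eps^{-2}\rceil$. As $R_{n+p}\le R_{n}\otimes\Id$, the expectation of
$|\ex{\theta,\theta'}|^{2p}$ equals
\[
\frac1{d_{n+p}}\int\tr\big[(M(d\theta')\otimes(\theta'\theta'^{*})^{\otimes p})R_{n+p}\big]
\le\frac{d_{n}}{d_{n+p}}
=\prod_{s=1}^{k}\prod_{t=n}^{n+p-1}\frac{\alpha_{s}+t}{\alpha_{s}+\beta_{s}+t}.
\]
The right-hand side is at most $\exp[-pD/(n+p+2N)]$. By assumption, the expectation is
at least $(1-\eps^{2})^{p}/2\ge\ee^{-3}$. Therefore $n\ge pD/3-p-2N$. With $D\ge6$, $N\le2D$
and $p\ge100$, this is at least $pD/8$.

\end{document}
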